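\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
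\newcommand{\cM}{\mathcal{M}_{-\frac12}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Optimal functional calculus for the holomorphic family\\ of Dirac-Coulomb Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Derezi\'nski and Ruba constructed a family $D_p$ of homogeneous realizations of the massless radial Dirac-Coulomb operator with complex parameters $\omega,\lambda$. They proved that its resolvent is bounded and holomorphic in $p$. We extend this theorem from the resolvent to the largest possible class of functions.

For every $p$ we find exactly which $f(D_p)$ are bounded, with a two-sided estimate of the norm. Outside the exceptional sets and for non-real $\lambda$, the function $f$, written in a logarithmic variable, has to be the sum of a bounded holomorphic function and a H\"older--Zygmund function of order $2|\IM\lambda|$. We prove that $f(D_p)$ is holomorphic in $p$ and determine the growth of the resolvent near the spectrum.

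Two members of the family turn out to be similar if and only if they have the same spectrum and the same $\IM\lambda$. We decide when $\I D_p$ generates a semigroup and describe the span of generalized eigenvectors. This answers both questions posed by Derezi\'nski and Ruba. Our upper bounds are uniform in the angular momentum, and we obtain the same calculus for the full operator on $\R^d$, $d\ge2$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about functions of the massless Dirac-Coulomb Hamiltonian
\begin{equation}\label{oper}
D_{\omega,\lambda}=\begin{bmatrix}-\frac{\lambda+\omega}{x}&-\partial_x\\ \partial_x&-\frac{\lambda-\omega}{x}\end{bmatrix},\qquad\omega,\lambda\in\C,
\end{equation}
acting in $\cH=L^2(\R_+,\C^2)$. For suitable real $\omega$ it is the radial part of the operator
\begin{equation}\label{full}
-\I\sum_{j=1}^d\gamma_j\partial_j-\frac{\lambda}{|x|}
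\end{equation}
on $\R^d$, where $\gamma_j$ are Hermitian Clifford matrices. The decisive parameter will be
\[
\nu:=\IM\lambda .
\]

We start from the construction of Derezi\'nski and Ruba \cite{DR}. Let $\cM$ be the set of $p=(\omega,\lambda,\mu,[a:b])\in\C^3\times\mathbb{CP}^1$ such that $\RE\mu>-\frac12$ and \eqref{oper} annihilates $x^\mu(a,b)^\T$. It is a 2-dimensional complex manifold, on which $\mu^2=\omega^2-\lambda^2$. The operator $D_p$ is the closure of \eqref{oper} defined on
\begin{equation}\label{core}
C_{\rm c}^\infty(\R_+,\C^2)+\C\,\chi x^\mu(a,b)^\T,
\end{equation}
where $\chi\in C_{\rm c}^\infty([0,\infty[)$ equals $1$ near $0$. It is homogeneous of degree $-1$. The \emph{exceptional sets} $\cE^\pm=\bigcup_{n\ge0}\cE^\pm_n\subset\cM$ consist of the pairwise disjoint smooth curves
\[
\cE_0^\pm=\{a=\mp\I b\},\qquad\cE_n^\pm=\{\mu\mp\I\lambda=-n\},\quad n\ge1 .
\]
Points outside $\cE^+\cup\cE^-$ will be called \emph{generic}. The main theorem of \cite{DR} contains the following statements.

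\begin{theoremA}[{\cite[Section 5.1]{DR}}]
$D_p$ is self-transposed for the bilinear form $\langle g|h\rangle=\int g^\T h\D x$. Its spectrum is $\R$ for generic $p$, and $\R\cup\C_\pm$ for $p\in\cE^\pm$. For $z\in\C_\pm$ the resolvent $(D_p-z)^{-1}$ is a holomorphic family of bounded operators on $\cM\setminus\cE^\pm$.
\end{theoremA}

Theorem A concerns the functions $r_z(k)=(k-z)^{-1}$ only. It does not determine the growth of the resolvent near the spectrum. It also gives no uniformity in $\omega$, which is needed to pass to \eqref{full}. Question 2 of \cite{DR} asks which functions of $D_p$ can be defined when $\lambda\notin\R$, and when $\I D_p$ generates a semigroup. We settle all these points.

Let us explain the meaning of $f(D_p)$. Let $H_\pm^\infty\subset L^\infty(\R)$ denote the bounded holomorphic functions on $\C_\pm$. Put $L^\infty(p)=L^\infty(\R)$ for generic $p$ and $L^\infty(p)=H^\infty_\pm$ for $p\in\cE^\pm$. This is the weak$^*$ closed span of the $r_z$ with $z\notin\sigma(D_p)$. Let $A$ be the generator of dilations and $\cS=\bigcap_n\Dom(A^n)$. We will see that for $g,h\in\cS$ there exists a \emph{spectral density} $\rho_{g,h}\in L^1(\R)$ such that
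\begin{equation}\label{density}
\langle g|(D_p-z)^{-1}h\rangle=\int_\R r_z(k)\rho_{g,h}(k)\D k,\qquad z\notin\sigma(D_p).
\end{equation}
Hence there is exactly one weak$^*$ continuous extension to $f\in L^\infty(p)$, namely
\begin{equation}\label{calc}
\langle g|f(D_p)h\rangle:=\int_\R f(k)\rho_{g,h}(k)\D k .
\end{equation}
We say that $f(D_p)$ \emph{is bounded} if this form is bounded on $\cH$.

Next we introduce the function spaces that appear in the answer. Let $\Lambda^r=B^r_{\infty,\infty}(\R)$ be the H\"older--Zygmund space of order $r$. We parametrize the two half-axes increasingly and write
\[
f_\eps(t):=f(\eps\e^{\eps t}),\qquad\eps=\pm,\quad t\in\R .
\]
Put $\cB_0=L^\infty(\R)$ and
\begin{equation}
\cB_\nu:=H_\mp^\infty+\Lambda^{2|\nu|}\quad\text{for }\pm\nu>0,\qquad\cA_\nu:=\{f\ |\ f_+,f_-\in\cB_\nu\}.
\end{equation}
Here $\cB_\nu$ has the usual norm of a sum of Banach spaces, and $\|f\|_{\cA_\nu}=\max_\eps\|f_\eps\|_{\cB_\nu}$. For $r<\frac12$ let $\cD_r^\pm$ be the Hilbert space of functions $\int_0^\infty\e^{\pm\I kx}h(x)\D x$ of $k\in\C_\pm$, with the norm $\|x^rh\|_2$. Let $\mathrm{Mult}(\cD_r^\pm)$ be the algebra of its pointwise multipliers. Set
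\begin{equation}\label{Ap}
\cA(p):=\begin{cases}
\cA_\nu&\text{if $p$ is generic},\\
H^\infty_\pm&\text{if }p\in\cE^\pm,\ \pm\nu\le0,\\
\mathrm{Mult}(\cD^\pm_{|\nu|})&\text{if }p\in\cE^\pm,\ \pm\nu>0 .
\end{cases}
\end{equation}
The last case occurs only for $\omega=0$ and $|\nu|<\frac12$. Then $\cD^\pm_{|\nu|}$ is a Dirichlet-type space, whose multipliers were described (on the disc) by Stegenga \cite{St}.

Our main result is the following strengthening of Theorem A.

\begin{theorem}\label{main}
\begin{enumerate}
\item Let $p\in\cM$ and $f\in L^\infty(p)$. Then $f(D_p)$ is bounded if and only if $f\in\cA(p)$. The map $f\mapsto f(D_p)$ is a homomorphism on $\cA(p)$ and
\[
\|f(D_p)\|\asymp\|f\|_{\cA(p)} .
\]
If $p$ is generic, every bounded operator commuting with all $(D_p-z)^{-1}$ equals $f(D_p)$ for some $f\in\cA_\nu$.
\item For $z\notin\sigma(D_p)$ we have
\begin{equation}\label{resolvent}
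\|(D_p-z)^{-1}\|\asymp\begin{cases}
\dfrac{|z|^{2|\nu|}}{|\IM z|^{1+2|\nu|}}&\text{if $p$ is generic and }\nu\IM z<0,\\[2ex]
\dfrac1{|\IM z|}&\text{otherwise}.
\end{cases}
\end{equation}
\item Let $f\in\cA_{\nu_0}\cap\cA_{\nu_1}$. Then $p\mapsto f(D_p)$ is a holomorphic family of bounded operators on $\{\nu_0<\IM\lambda<\nu_1\}\setminus(\cE^+\cup\cE^-)$. If in addition $f\in H^\infty_\pm$, the same is true on $\{\nu_0<\IM\lambda<\nu_1\}\setminus\cE^\mp$.
\end{enumerate}
The constants in 1.\ and 2.\ depend only on $p$.
\end{theorem}

The statement about commuting operators shows that, for generic $p$, a different definition of the calculus could not produce more bounded operators. The proof also classifies the whole family up to similarity.

\begin{theorem}\label{similar}
Let $p,p'\in\cM$. Then $D_p$ is similar to $D_{p'}$ if and only if $\sigma(D_p)=\sigma(D_{p'})$ and $\IM\lambda=\IM\lambda'$.
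\end{theorem}

The next theorem answers the rest of Question 2, as well as Question 1 of \cite{DR}.

\begin{theorem}\label{questions}
\begin{enumerate}
\item $\I D_p$ generates a $C^0$-semigroup if and only if $\IM\lambda\le0$ and $p\notin\cE^-$. The semigroup is then similar to a semigroup of contractions.
\item Let $p\in\cE^\pm$ and $k\in\C_\pm$. The closure $\cN_p$ of $\bigcup_n\Ker((D_p-k)^n)$ does not depend on $k$. It equals its own orthogonal complement $\cN_p^{\rm perp}$ with respect to $\langle\cdot|\cdot\rangle$.
\end{enumerate}
\end{theorem}

Finally, let $d\ge2$. Separation of variables \cite[Appendix B]{DR} is a unitary transformation that intertwines dilations and turns \eqref{full} into $\bigoplus_jD_{\omega_j,\lambda}$. Here $\omega_j$ runs over $\pm(\frac{d-1}2+\mathbb N)$, each value occurring finitely many times. Choose points $p_j\in\cM$ over $(\omega_j,\lambda)$ and put $\mathbf D=\bigoplus_jD_{p_j}$. The choice is unique for all but finitely many $j$. If $\lambda$ belongs to the cut plane $\C\setminus\{\lambda\in\R\ |\ |\lambda|\ge\frac{d-1}2\}$, we can take $\RE\mu_j>0$ for all $j$. We denote this realization by $\mathbf D_\lambda$.

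\begin{theorem}\label{dim}
Let $d\ge2$ and $\lambda\in\C$. For every choice of $p_j$ the following holds.
\begin{enumerate}
\item $\sigma(\mathbf D)=\R$. For $f\in L^\infty(\R)$, the form $f(\mathbf D)$ defined as in \eqref{calc} is bounded if and only if $f\in\cA_\nu$, and $\|f(\mathbf D)\|\asymp\|f\|_{\cA_\nu}$. The resolvent satisfies \eqref{resolvent} as in the generic case.
\item $\I\mathbf D$ generates a $C^0$-semigroup if and only if $\IM\lambda\le0$. This remains true after adding to $\mathbf D$ any bounded operator, for instance a mass term.
\end{enumerate}
Moreover, if $f\in\cA_{\nu_0}\cap\cA_{\nu_1}$, then $f(\mathbf D_\lambda)$ is holomorphic on the part of the cut plane where $\nu_0<\IM\lambda<\nu_1$. In particular, the resolvent of $\mathbf D_\lambda$ is holomorphic on the whole cut plane.
\end{theorem}

Let us compare these results with earlier work. Holomorphic families of Dirac operators with Coulomb singularities go back to Kato \cite{Ka}. Three special cases of our theorems are in \cite{DR}. It is shown there that $D_p$ is similar to a self-adjoint operator if $p$ is generic and $\lambda$ is real. The dissipative $D_p$ are listed, and Theorem \ref{questions} is verified on $\cE_0^\pm$, where the operator decouples. We know of no later progress on the two questions. Sharp resolvent estimates for Dirac operators with imaginary potentials growing at infinity were obtained recently in \cite{ANS}. They do not cover the Coulomb potential.

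Several ideas below are borrowed. Writing diagonalizing operators as functions of $A$, and continuing identities from the self-adjoint case, are methods of \cite{BDG,DR}. It was observed in \cite{DR} that these functions grow like $|A|^{|\nu|}$. The operator $T$ of Section \ref{sec:raise} is a complex version of Teschl's double commutation at zero energy \cite{Te}. Its use for shifting the angular momentum is known in the self-adjoint setting, see \cite{BEKT}. The relation between weighted Hankel operators and H\"older--Zygmund spaces, which lies behind Appendix \ref{app:mult}, is classical, see \cite{Pe}.

The main new step is an estimate, uniform in $\omega$, which shows that the growth $|A|^{|\nu|}$ at one end of the spectrum of $A$ is matched by the decay $|A|^{-|\nu|}$ at the other. As a result, the diagonalizing operator is an isomorphism onto two copies of a Sobolev-type space, of order $\nu$ at positive frequencies and of order $-\nu$ at negative ones.

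The paper is arranged as follows. Section \ref{sec:prel} collects the remaining facts taken from \cite{DR}. Section \ref{sec:raise} reduces the problem to two cases: large $\RE\mu$, treated in Section \ref{sec:diag}, and $\cE_0^\pm$, treated in Section \ref{sec:exc}. The proofs of the four theorems are completed in Sections \ref{sec:calc}--\ref{sec:dim}. Two appendices contain the harmonic analysis that we need.

\subsection{Notation}

We write $\R_+=]0,\infty[$, $\C_\pm=\{\pm\IM z>0\}$, $\mathbb N=\{0,1,\dots\}$ and $\langle s\rangle=(1+s^2)^{1/2}$. The scalar product is $(\cdot|\cdot)$. The relation $X\asymp Y$ means $C^{-1}Y\le X\le CY$. The unitary Fourier and Mellin transforms are
\[
\hat G(\eta)=\frac1{\sqrt{2\pi}}\int_\R\e^{-\I\eta t}G(t)\D t,\qquad
\tilde h(s)=\frac1{\sqrt{2\pi}}\int_0^\infty x^{-\frac12-\I s}h(x)\D x .
\]
The operator $A$ multiplies $\tilde h$ by $s$, and $C^\infty_{\rm c}$ is a core for all its powers.

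Two operators $D,D'$ on $\cH$ are called \emph{equivalent} if $D'=SDS^{-1}$ for a bounded invertible $S$ commuting with dilations. Then $S$, $S^{-1}$ and their transposes commute with $A$ and preserve $\cS$. Thus spectral densities for $D'$ give spectral densities for $D$, and $f(D')=Sf(D)S^{-1}$.

\section{Homogeneous realizations}\label{sec:prel}

From now on we use the basis $e_\pm=\frac1{\sqrt2}(1,\pm\I)^\T$ of $\C^2$. In this basis
\begin{equation}
D_{\omega,\lambda}=\begin{bmatrix}-\I\partial_x-\frac\lambda x&-\frac\omega x\\-\frac\omega x&\I\partial_x-\frac\lambda x\end{bmatrix},\qquad
\langle g|h\rangle=\int g^\T\sigma_1h\D x=\int\tilde g(-s)^\T\sigma_1\tilde h(s)\D s,
\end{equation}
where $\sigma_1$ exchanges the two components. Put
\[
\alpha=\mu-\I\lambda,\qquad\beta=\mu+\I\lambda,\qquad\text{so that }\alpha\beta=\omega^2 .
\]
The new coordinates $c_\pm=(a\mp\I b)/\sqrt2$ of $(a,b)^\T$ satisfy
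\begin{equation}\label{cpm}
-\I\alpha c_+=\omega c_-,\qquad\I\beta c_-=\omega c_+ .
\end{equation}
We have $\cE_0^\pm=\{c_\mp=0\}$, and $\cE_n^+=\{\alpha=-n\}$, $\cE_n^-=\{\beta=-n\}$ for $n\ge1$.

Conjugation with $\sigma_1$ transforms $D_p$ into $-D_{\check p}$, where $\check p$ has parameters $(-\omega,-\lambda,\mu)$ and exchanged $c_\pm$. This symmetry swaps $\cE_n^+$ and $\cE_n^-$, and $f(k)\mapsto f(-k)$ maps $\cA(p)$ onto $\cA(\check p)$. So we never need to treat $\cE^-$ separately.

If $c_+c_-\ne0$, conjugation with $\mathrm{diag}(c_+,c_-)$ shows that $D_p$ is equivalent to
\begin{equation}\label{L}
L_{\alpha,\beta}=\begin{bmatrix}-\I\partial_x-\frac\lambda x&\frac{\I\alpha}x\\-\frac{\I\beta}x&\I\partial_x-\frac\lambda x\end{bmatrix}
\quad\text{with the core }C_{\rm c}^\infty+\C\chi x^\mu c_0,\quad c_0:=\begin{bmatrix}1\\1\end{bmatrix}.
\end{equation}

Besides Theorem A, we use the following results from Sections 4, 5, 6 and Appendix A of \cite{DR}.

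\begin{proposition}[\cite{DR}]\label{facts}
\begin{enumerate}
\item If $\RE\mu>\frac12$, then $C_{\rm c}^\infty$ is a core of $D_p$, and $\Dom(D_p)=\{h\in\cH\ |\ D_{\omega,\lambda}h\in\cH\}$.
\item Any two generalized eigenvectors of $D_p$ are orthogonal for $\langle\cdot|\cdot\rangle$.
\item Let $\omega,\lambda\in\R$ and $\mu>0$. Then $D_p$ is self-adjoint. For bounded Borel $f$ and $g,h\in C_{\rm c}^\infty$,
\[
(g|f(D_p)h)=\int_\R f(k)(g|\psi_k)(\psi_k|h)\D k .
\]
Here $\psi_k$ solves $D_{\omega,\lambda}\psi_k=k\psi_k$ and, for a unit vector $c$ proportional to $(c_+,c_-)^\T$,
\begin{equation}\label{normal}
\psi_k(x)\sim\frac{\e^{\eps\pi\lambda/2}|\Gamma(1+\alpha)|}{\sqrt\pi\,\Gamma(1+2\mu)}(2|k|x)^\mu c\quad\text{as }x\to0,\qquad\eps=\operatorname{sgn}k .
\end{equation}
\item Let $p\in\cE_0^+$ and $k\in\C_+$. Then $\Ker(D_p-k)=\C x^\mu\e^{\I kx}e_+$, and $\bigcup_n\Ker((D_p-k)^n)$ is a dense subspace of $L^2(\R_+)e_+$. The operator $\I D_p$ generates a $C^0$-semigroup if and only if $\nu\le0$, and this semigroup is contractive.
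\end{enumerate}
\end{proposition}

\section{Raising the parameter $\mu$}\label{sec:raise}

\begin{proposition}\label{raise}
Let $p\in\cM\setminus(\cE_0^+\cup\cE_0^-)$. Then $D_p$ is equivalent to some $D_{p'}$ with $\lambda'=\lambda$ and $\mu'=\mu+1$. If $p\in\cE_n^\pm$, then $p'\in\cE_{n-1}^\pm$. If $p$ is generic, so is $p'$, and the equivalence and its inverse are bounded locally uniformly in $p$.
\end{proposition}

\begin{proof}
Write $L=L_{\alpha,\beta}$. For $h=(u,v)^\T$ put
\[
(Th)(x)=h(x)-(\mu+\tfrac12)\,x^{-\mu-1}c_0\int_0^xy^\mu\big(u(y)+v(y)\big)\D y .
\]
With the orthogonal projection $\Pi=\frac12c_0c_0^\T$, the Mellin transformation gives
\[
T=1-\Pi+\frac{\I A-\mu-\frac12}{\I A+\mu+\frac12}\,\Pi .
\]
Since $\RE\mu>-\frac12$, both $T$ and $T^{-1}$ are bounded, locally uniformly in $\mu$. Consider the formal operator
\[
L'=\begin{bmatrix}-\I\partial_x-\frac\lambda x&-\frac{\I(\beta+1)}x\\\frac{\I(\alpha+1)}x&\I\partial_x-\frac\lambda x\end{bmatrix}.
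\]
Let $h$ belong to the core in \eqref{L}. Then $u-v$ and $Th$ are smooth and vanish near $0$. From $c_0^\T Lh=-\I x^{-\mu}\partial_x(x^\mu(u-v))$ we get
\[
TLh=Lh+\I(\mu+\tfrac12)\frac{u-v}x\,c_0 .
\]
From $L'(x^{-\mu-1}c_0)=0$ we get
\[
L'Th=Lh+\frac{\I(2\mu+1)}x\begin{bmatrix}-v\\u\end{bmatrix}+\I(\mu+\tfrac12)\frac{u+v}x\begin{bmatrix}1\\-1\end{bmatrix}.
\]
The right hand sides agree, so $TLh=L'Th$.

Suppose first that $(\alpha+1)(\beta+1)\ne0$. Choose $p'$ with $\lambda'=\lambda$, $\mu'=\mu+1$ and $\omega'^2=(\alpha+1)(\beta+1)$. It is generic or exceptional as claimed. For $Y=\mathrm{diag}(\alpha+1,-\beta-1)$ we have formally $YL'Y^{-1}=L_{\alpha+1,\beta+1}$. As $\RE\mu'>\frac12$, Proposition \ref{facts}.1 yields
\[
(YT)L(YT)^{-1}\subset L_{\alpha+1,\beta+1}.
\]
By Theorem A the resolvent sets of the two sides intersect. Hence the inclusion is an equality.

By symmetry, it remains to consider $\alpha=-1$. Then $\mu'=\mu+1=\I\lambda$ and
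\[
L'=\begin{bmatrix}D_1&-\frac{2\I\mu'}x\\0&D_2\end{bmatrix},\qquad D_1=-\I x^{\mu'}\partial_xx^{-\mu'},\quad D_2=\I x^{-\mu'}\partial_xx^{\mu'} .
\]
Define
\[
(Xv)(x)=\mu'\int_0^x(xy)^{\mu'}\Big(\frac{x+y}2\Big)^{-1-2\mu'}v(y)\D y .
\]
The kernel is homogeneous of degree $-1$ and bounded by $C/x$. So $X$ commutes with dilations and is bounded by Hardy's inequality. Let $v$ be smooth and vanish near $0$. Integrate by parts in $XD_2v$. The resulting integral cancels the one in $D_1Xv$, and the two contributions from $y=x$ add up:
\[
D_1Xv-XD_2v=-\frac{2\I\mu'}x\,v .
\]
Therefore $Y=\left[\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right]$ satisfies $YL'Th=D_{0,\lambda}YTh$ for $h$ in the core. As before, this implies $(YT)L(YT)^{-1}=D_{p'}$, where $p'\in\cE_0^+$ has parameters $(0,\lambda,\I\lambda)$.
\end{proof}

\section{Diagonalization}\label{sec:diag}

\subsection{Model space}

For $\nu\in\R$ and $m\ge1$ let
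\[
w(\eta)=w_{\nu,m}(\eta):=\exp\big(\nu\arsinh(\eta/m)\big).
\]
We note that
\begin{equation}\label{weight}
w(-\eta)=w(\eta)^{-1},\qquad w(\eta)\le(1+2|\eta|)^{|\nu|},\qquad\Big|\ln\frac{w_{\nu,m}}{w_{\nu,m'}}\Big|\le\Big|\nu\ln\frac m{m'}\Big| .
\end{equation}
Let $\cG=\cG_{\nu,m}$ be the Hilbert space of tempered distributions on $\R$ with the norm $\|w\hat G\|_2$. It is its own dual with respect to the pairing $\int GH\D t=\int\hat G(-\eta)\hat H(\eta)\D\eta$. For $F\in L^\infty(\R)$ set
\[
\|F\|_{\nu,m}:=\sup\Big\{\Big|\int FGH\D t\Big|\ \Big|\ G,H\in\cG\cap L^2,\ \|G\|_\cG=\|H\|_\cG=1\Big\}.
\]
By density it suffices to take $\hat G,\hat H\in C^\infty_{\rm c}$. If $\|F\|_{\nu,m}<\infty$, multiplication by $F$ preserves $\cG\cap L^2$ and extends to a self-transposed operator $M_F$ on $\cG$ of norm $\|F\|_{\nu,m}$. Clearly $M_FM_{F'}=M_{FF'}$. The following fact is proven in Appendix \ref{app:mult}.

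\begin{proposition}\label{mult}
We have $\|F\|_{\nu,m}<\infty$ if and only if $F\in\cB_\nu$. With $C_\nu$ independent of $m\ge1$,
\[
C_\nu^{-1}m^{-2|\nu|}\|F\|_{\cB_\nu}\le\|F\|_{\nu,m}\le C_\nu\|F\|_{\cB_\nu}.
\]
Moreover, $\|F\|_{\nu,m}\le\max(\|F\|_{\nu_0,m},\|F\|_{\nu_1,m})$ for $\nu_0\le\nu\le\nu_1$.
\end{proposition}

\subsection{Eigenfunctions and their Mellin transforms}

In this subsection $m=\RE\mu$, and $(\lambda,\mu)$ belongs to the convex open set
\[
\Omega=\{(\lambda,\mu)\in\C^2\ |\ \RE\mu>1+6|\IM\lambda|\}.
\]
There $\RE\alpha=m+\nu>1$ and $\RE\beta=m-\nu>1$. Let $\Omega_R$ be the subset where $|\lambda|,|\IM\mu|\le R$. Note that $m$ is unbounded on $\Omega_R$.

Put $Q(\tau)=(1-\tau)^\alpha(1+\tau)^\beta$ and
\begin{equation}\label{b}
b_\eps(y)=\frac{\e^{\eps\pi\lambda/2}(y/2)^\mu}{\sqrt{2\pi\Gamma(1+\alpha)\Gamma(1+\beta)}}\int_{-1}^1\e^{\I\eps y\tau}Q(\tau)\begin{bmatrix}\alpha/(1-\tau)\\\beta/(1+\tau)\end{bmatrix}\D\tau,\qquad y>0 .
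\end{equation}
The square root is holomorphic on $\Omega$ and positive at real points. For real $k\neq0$ let $\psi_k(x)=b_{\operatorname{sgn}k}(|k|x)$.

We check that $L_{\alpha,\beta}\psi_k=k\psi_k$. Drop the constant factor and write $\psi_k=(u,v)^\T$. Let $J=x^\mu\int_{-1}^1\e^{\I kx\tau}Q\D\tau$. Since $Q'=(\frac\beta{1+\tau}-\frac\alpha{1-\tau})Q$, integration by parts gives $u-v=\I kxJ$. The components of $(L_{\alpha,\beta}-k)\psi_k$ are $-\alpha$ and $-\beta$ times $\I(u-v)/x+kJ$, so they vanish.

At real points of $\Omega$ we have $\beta=\overline\alpha$. Euler's beta integral then shows that $\psi_k$ satisfies \eqref{normal} with $c=c_0/\sqrt2$. The substitution $\tau\mapsto-\tau$ shows that $\overline{\psi_k}=\sigma_1\psi_k$.

The following estimate is the key to our results. The notion of a symbol is explained in Appendix \ref{app:mellin}.

\begin{lemma}\label{key}
$b_\eps$ has a symbol $n_\eps(s)$, continuous in $s$ and holomorphic on $\Omega$. For $(\lambda,\mu)\in\Omega_R$,
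\[
|n_\eps(s)|\le C_R\,w_{\nu,m}(\eps s),\qquad s\in\R .
\]
\end{lemma}

\begin{proof}
The function $b_-$ is obtained from $\sigma_1b_+$ by changing the sign of $\lambda$, so we take $\eps=+$. Move the contour in \eqref{b} to the upper unit semicircle $\mathcal C$. By \eqref{gamma} the symbol exists and equals
\begin{equation}\label{n}
n_+(s)=\frac{\e^{\pi\lambda/2}\,2^{-\mu}\,\Gamma(\mu+\frac12+\I s)}{\sqrt{2\pi\Gamma(1+\alpha)\Gamma(1+\beta)}}\int_{\mathcal C}(-\I\tau)^{-\mu-\frac12-\I s}Q(\tau)\begin{bmatrix}\alpha/(1-\tau)\\\beta/(1+\tau)\end{bmatrix}\D\tau .
\end{equation}
Continuity and holomorphy are now clear. All constants below depend only on $R$.

Write $\tau=\I\e^{\I\theta}$ and $s=m\tan\theta_0$, with $|\theta|,|\theta_0|<\frac\pi2$. Define $\xi,\xi_0$ by $\sinh\xi=\tan\theta$ and $\sinh\xi_0=\tan\theta_0$. From $|1\mp\tau|^2=2\pm2\sin\theta$ we obtain
\[
|Q(\tau)|\asymp(2\cos\theta)^m\e^{\nu\xi},\qquad|(-\I\tau)^{-\mu-\frac12-\I s}|\asymp\e^{s\theta},\qquad\Big|\frac\alpha{1-\tau}\Big|+\Big|\frac\beta{1+\tau}\Big|\le\frac{Cm}{\cos\theta}.
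\]
Stirling's formula, which is uniform in the half-plane $\RE z\geq1$, gives
\[
|\Gamma(1+\alpha)\Gamma(1+\beta)|\asymp m^{2m+1}\e^{-2m},\qquad|\Gamma(\mu+\tfrac12+\I s)|\asymp\Big(\frac m{\cos\theta_0}\Big)^m\e^{-m-s\theta_0}.
\]
We insert these bounds into \eqref{n} and use $\D\theta=\cos\theta\D\xi$:
\[
|n_+(s)|\le C\sqrt m\int_\R\e^{-m\Psi(\xi)+\nu\xi}\D\xi,\qquad\Psi(\xi)=\ln\frac{\cos\theta_0}{\cos\theta}-(\theta-\theta_0)\tan\theta_0 .
\]
We have $\Psi(\xi_0)=0$ and
\[
\Psi'(\xi)=\frac{\sinh\xi-\sinh\xi_0}{\cosh\xi}=\int_{\xi_0}^\xi\frac{\cosh\xi'}{\cosh\xi}\D\xi' .
\]
The last integrand is at least $\e^{-|\xi-\xi'|}$. Hence, with $\ell=|\xi-\xi_0|$,
\[
\Psi(\xi)\ge\ell-1+\e^{-\ell}\ge\tfrac13\min(\ell^2,\ell).
\]
Since $|\nu|\le m/6$, we conclude that
\[
|n_+(s)|\le C\e^{\nu\xi_0}\sqrt m\Big(\int_0^1\e^{|\nu|-m\ell^2/3}\D\ell+\int_1^\infty\e^{-m\ell/6}\D\ell\Big)\le C'\e^{\nu\xi_0}=C'w_{\nu,m}(s).\qedhere
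\]
\end{proof}

For $h\in C_{\rm c}^\infty(\R_+,\C^2)$ define $Vh=(V_+h,V_-h)$ by
\[
(V_\eps h)(t)=|k|^{\frac12}\langle\psi_k|h\rangle,\qquad k=\eps\e^{\eps t}.
\]

\begin{proposition}\label{iso}
$V$ extends to an isomorphism $\cH\to\cG_{\nu,m}\oplus\cG_{\nu,m}$ which preserves the bilinear pairings. On $\Omega_R$ we have $\|V\|,\|V^{-1}\|\le C_R$. For $g,h\in\cS$ and $z\notin\R$,
\begin{equation}\label{diag}
\langle g|(L_{\alpha,\beta}-z)^{-1}h\rangle=\sum_\eps\int(r_z)_\eps\,V_\eps g\,V_\eps h\D t .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{symbol},
\[
\widehat{V_\eps h}(-\eps s)=n_\eps(s)^\T\sigma_1\tilde h(s).
\]
Let $\Xi(s)$ be the matrix with rows $n_\pm(s)^\T\sigma_1$, and let $\Xi_w(s)=\mathrm{diag}(w(-s),w(s))\,\Xi(s)$. Up to unitary identifications, $V$ is the multiplication by $\Xi_w$. By Lemma \ref{key}, $\|\Xi_w(s)\|\le C_R$. Using \eqref{weight} we also get
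\begin{equation}\label{L2}
\|V_\eps h\|_2\le C_R\|\langle A\rangle^{|\nu|}h\| .
\end{equation}

For $(\lambda,\mu)\in\Omega$ choose $p$ with $\omega=\sqrt\alpha\sqrt\beta$ and $(c_+,c_-)=(\omega,-\I\alpha)$. This $p$ is generic and depends holomorphically on $(\lambda,\mu)$. By Theorem A, so does $(L_{\alpha,\beta}-z)^{-1}$. At real points of $\Omega$ the number $\omega$ is real and $|c_+|=|c_-|$, so $L_{\alpha,\beta}$ and $D_p$ are conjugate by a constant unitary matrix. There Proposition \ref{facts}.3 and $\overline{\psi_k}=\sigma_1\psi_k$ give, for $g,h\in C^\infty_{\rm c}$,
\[
\langle g|f(L_{\alpha,\beta})h\rangle=\int f(k)\langle\psi_k|g\rangle\langle\psi_k|h\rangle\D k=\sum_\eps\int f_\eps\,V_\eps g\,V_\eps h\D t .
\]
For $f=r_z$ this is \eqref{diag}. For $f=1$ it says that
\begin{equation}\label{inverse}
\Xi(-s)^\T\Xi(s)=\sigma_1 .
\end{equation}
The $L^2$-valued function $V_\eps h$ is holomorphic on $\Omega$, because $\tilde h$ is a Schwartz function and $n_\eps$ is polynomially bounded locally uniformly. Thus both sides of \eqref{diag} and \eqref{inverse} are holomorphic. They agree on $\Omega\cap\R^2$, hence on $\Omega$. By \eqref{L2}, formula \eqref{diag} extends from $C_{\rm c}^\infty$ to $\cS$.

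Identity \eqref{inverse} means that $V$ preserves the pairings. As $w(s)w(-s)=1$, it holds for $\Xi_w$ too. So $\Xi_w(s)^{-1}=\sigma_1\Xi_w(-s)^\T$ is bounded by $C_R$.
\end{proof}

\subsection{Generic parameters}

\begin{proposition}\label{generic}
Let $p$ be generic. Then spectral densities exist. There are $m\ge1$ and an isomorphism $V_p:\cH\to\cG_{\nu,m}\oplus\cG_{\nu,m}$ such that $f(D_p)$ is bounded if and only if $\|f_\pm\|_{\nu,m}<\infty$, and then
\begin{equation}\label{model}
f(D_p)=V_p^{-1}(M_{f_+}\oplus M_{f_-})V_p .
\end{equation}
Moreover,
\begin{equation}\label{uniform}
\|V_p\|\,\|V_p^{-1}\|\le C,\qquad\|\rho_{g,h}\|_1\le C\|\langle A\rangle^{|\nu|}g\|\,\|\langle A\rangle^{|\nu|}h\| .
\end{equation}
The constant $C$ is locally bounded on the generic set, and bounded on each set $\{(\lambda,\mu)\in\Omega_R\}$.
\end{proposition}

\begin{proof}
Consider first $L_{\alpha,\beta}$ with $(\lambda,\mu)\in\Omega_R$. By \eqref{diag}, its spectral density is given by $\rho_{g,h}(k)\D k=V_\eps g\,V_\eps h\D t$, where $k=\eps\e^{\eps t}$. Its $L^1$ norm is controlled by \eqref{L2}. The set $V\cS$ lies in $(\cG\cap L^2)^2$ and contains all pairs with Fourier transforms in $C^\infty_{\rm c}$. Thus all claims for $L_{\alpha,\beta}$ follow from Proposition \ref{iso} and the definition of $\|\cdot\|_{\nu,m}$.

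They pass to $D_p$ with uniform constants, since $|c_+/c_-|^2=|\beta/\alpha|\asymp1$ on $\Omega_R$ by \eqref{cpm}. For any generic point, a fixed number of applications of Proposition \ref{raise} brings a neighborhood of it into some $\Omega_R$.
\end{proof}

\section{Exceptional sets}\label{sec:exc}

\begin{proposition}\label{exc}
Let $p\in\cE^\pm$. Then spectral densities exist and Theorem \ref{main}.1 holds for $p$.
\end{proposition}

\begin{proof}
By symmetry and Proposition \ref{raise} we may assume that $p\in\cE_0^+$. Then $\omega=0$, $\mu=\I\lambda$ and $\nu=-\RE\mu<\frac12$. We have $D_p=D_1\oplus D_2$, where $D_2$ is the closure of $\I x^{-\mu}\partial_xx^\mu$ on $C_{\rm c}^\infty(\R_+)$. Since $D_p$ is self-transposed, $D_1$ is the transpose of $D_2$ with respect to $\int gv\D x$. Hence it is enough to prove the claims for $D_2$.

Let $\cL h(k)=\int_0^\infty\e^{\I kx}h(x)\D x$. Then $Wv=\cL(x^\mu v)$ is a unitary map $L^2(\R_+)\to\cD_\nu^+$. The identity $WD_2v=kWv$ holds on $C_{\rm c}^\infty$. It extends to $\Dom(D_2)$, because point evaluations are continuous on $\cD_\nu^+$. So $W(D_2-z)^{-1}W^{-1}$ is the multiplication by $r_z$, for $z\in\C_-$.

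Let $\nu<0$. By Plancherel's theorem, the squared norm of $\cD_\nu^+$ is a multiple of the area integral of $|F(k)|^2(\IM k)^{-1-2\nu}$ over $\C_+$. Every $f\in H^\infty_+$ is therefore a multiplier, of norm $\|f\|_\infty$. Furthermore, $\int g\,W^{-1}fWv\D x$ is the integral of $f$ against a finite measure on $\C_+$. Poisson's formula rewrites it as $\int_\R f\rho_{g,v}\D k$ with $\rho_{g,v}\in L^1$. Thus $f(D_2)=W^{-1}fW$.

Let $0\le\nu<\frac12$. For $g,v\in C^\infty_{\rm c}$ put
\[
\rho_{g,v}(k)=\frac1{2\pi}\Big(|k|^{-\mu}\cL(x^{-\mu}g)(-k)\Big)\Big(|k|^\mu\cL(x^\mu v)(k)\Big).
\]
We apply \eqref{symbol} and \eqref{gamma} to both factors on each half-axis. This gives $\|\rho_{g,v}\|_1\le C\|g\|\|\langle A\rangle^\nu v\|$, so $\rho_{g,v}$ extends by continuity to $g,v\in\cS$.

If $f\in H_+^\infty$ and $v\in C_{\rm c}^\infty$, then $fWv$ is in the Hardy space of $\C_+$. Hence $fWv=\cL(x^\mu v_f)$ with $x^\mu v_f\in L^2(\R_+)$. Plancherel's theorem gives $\int f\rho_{g,v}\D k=\int gv_f\D x$ for $g\in C^\infty_{\rm c}$. For $f=r_z$ this proves \eqref{density}. In general it shows that $\|f(D_2)\|$ is the best constant in $\|fWv\|_{\cD^+_\nu}\le C\|Wv\|_{\cD^+_\nu}$, that is, the multiplier norm of $f$. When it is finite, $f(D_2)=W^{-1}fW$. For $\nu=0$ the multiplier norm is $\|f\|_\infty$.
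\end{proof}

\begin{proof}[Proof of Theorem \ref{questions}.2]
Let $p\in\cE^+$. By Proposition \ref{raise}, $D_p=SD_{p'}S^{-1}$, where $p'\in\cE_0^+$ and $S$ commutes with dilations. Proposition \ref{facts}.4 gives $\cN_p=S(L^2(\R_+)e_+)$, which is independent of $k$.

On Mellin transforms $S$ acts as multiplication by a measurable matrix function $S(s)$, essentially bounded together with its inverse. So $\cN_p$ consists of all $h\in\cH$ such that $\tilde h(s)$ belongs to the line $\C S(s)e_+$ for almost every $s$. Its complement $\cN_p^{\rm perp}$ is given by the condition $\tilde h(s)^\T\sigma_1S(-s)e_+=0$, which again specifies one line for each $s$. By Proposition \ref{facts}.2, $\cN_p\subset\cN_p^{\rm perp}$. Hence the two lines coincide for almost every $s$.
\end{proof}

\section{Functional calculus and the resolvent}\label{sec:calc}

We can now prove the three parts of Theorem \ref{main}.

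\subsection{Bounded functions of $D_p$}

Propositions \ref{mult}, \ref{generic} and \ref{exc} give Theorem \ref{main}.1, except for its last sentence. To prove that sentence we use \eqref{model}. View elements of $\cG\oplus\cG$ as distributions on two disjoint copies of $\R$, identified with $\R\setminus\{0\}$ by $k=\eps\e^{\eps t}$. Let $B$ be a bounded operator commuting with multiplication by every $r_z$. For test functions $G,H$,
\[
\int r_z\,H\,B^\T G\D t=\int r_z\,G\,BH\D t,\qquad z\notin\R .
\]
A compactly supported distribution is determined by its Cauchy transform. Therefore $H\,B^\T G=G\,BH$. If $G=1$ on a bounded open set, then $BH=(B^\T G)H$ on this set for all $H$. The restrictions of $B^\T G$ obtained in this way are compatible. They define a distribution $F$ such that $BH=FH$ for all test functions $H$. By Lemma \ref{modul}, $F\in L^\infty$. Test functions are dense in $\cG\cap L^2$, so $\|F\|_{\nu,m}\le\|B\|$ on each copy of $\R$, and $B=M_F$. \qed

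\subsection{Growth of the resolvent}

By part 1, we have to estimate $\|r_z\|_{\cA(p)}$. For exceptional $p$ the norm of $\cA(p)$ is invariant under real translations and positive dilations of $k$. Hence $\|r_z\|_{\cA(p)}=C/|\IM z|$. The same holds for generic $p$ with $\nu=0$.

By symmetry and homogeneity, it remains to consider generic $p$ with $\nu>0$, and $|z|=1$. If $z\in\C_+$, the functions $(r_z)_\pm$ are holomorphic and bounded by $1/\IM z$ in the strip $-\pi<\IM t<0$. Lemma \ref{examples} and $\|r_z\|_\infty=1/\IM z$ give $\|r_z\|_{\cA_\nu}\asymp1/\IM z$.

Now let $z=\e^{-\I\phi}$ with $0<\phi<\pi$. Put $\phi_+=\phi$ and $\phi_-=\pi-\phi$. Then
\[
(r_z)_\pm(t)=\frac{\e^{\I\phi}}{\e^{\pm(t+\I\phi_\pm)}-1}=\pm\frac{\e^{\I\phi}}{t+\I\phi_\pm}+E_\pm(t).
\]
The function $\frac1{\e^u-1}-\frac1u$ is bounded for $|\IM u|\le\pi$. So $E_\pm$ are holomorphic and bounded in the same strip, uniformly in $\phi$. By Lemma \ref{examples}, the first term has norm $\asymp\phi_\pm^{-1-2\nu}$ in $\cB_\nu$, and the second has norm $O(1)$. Together with $\|r_z\|_\infty\ge1$ this gives $\|r_z\|_{\cA_\nu}\asymp(\sin\phi)^{-1-2\nu}$, which is \eqref{resolvent}. \qed

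\subsection{Holomorphy}

Let $\mathcal O$ be the open set in Theorem \ref{main}.3. In the second statement we may assume $f\in H_+^\infty$. Choose finite linear combinations $f_n$ of functions $r_z$, uniformly bounded on $\R$ and converging to $f$ almost everywhere. This is possible because such combinations are dense in $C_0(\R)$. If $f\in H_+^\infty$, we can take all $z$ in $\C_-$, by approximating Cauchy's integral for $f(k+\I/n)(1-\I k/n)^{-2}$.

Fix $g,h\in\cS$. By Theorem A, the functions $\Phi_n(p)=\langle g|f_n(D_p)h\rangle$ are holomorphic on $\mathcal O$. By \eqref{calc}, they converge pointwise to $\Phi(p)=\langle g|f(D_p)h\rangle$. By \eqref{uniform}, they are uniformly bounded on compact sets of generic points.

Near an exceptional point of $\mathcal O$ choose coordinates $(\zeta_1,\zeta_2)$ in which the exceptional set is $\{\zeta_1=0\}$. The maximum principle in $\zeta_1$ extends the bound to a neighborhood of this point. By Montel's theorem, $\Phi$ is holomorphic on $\mathcal O$.

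Propositions \ref{mult} and \ref{generic} give
\[
|\Phi(p)|\le C\big(\|f\|_{\cA_{\nu_0}}+\|f\|_{\cA_{\nu_1}}\big)\|g\|\|h\|
\]
on compact sets of generic points of $\mathcal O$. The maximum principle extends this bound across the exceptional set as well. So $f(D_p)$ is locally bounded on $\mathcal O$, and its matrix elements on a dense subspace are holomorphic. Hence it is holomorphic. \qed

\section{Similarity and semigroups}\label{sec:sim}

\begin{proof}[Proof of Theorem \ref{similar}]
Similar operators have equal spectra. So we may assume that $p,p'$ are both generic or, by symmetry and Proposition \ref{raise}, both in $\cE_0^+$. Write $\nu'=\IM\lambda'$.

Let $p,p'$ be generic. By \eqref{weight}, the space $\cG_{\nu,m}$ does not depend on $m$, up to an equivalent norm. If $\nu=\nu'$, then \eqref{model} with $f=r_z$ shows that $D_p$ and $D_{p'}$ are similar. Conversely, the growth \eqref{resolvent} is invariant under similarity and determines $\nu$.

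Let $p,p'\in\cE_0^+$. If $\nu=\nu'$, the unitary operator $\mathrm{diag}(x^{\mu'-\mu},x^{\mu-\mu'})$ maps the core \eqref{core} of $D_p$ onto that of $D_{p'}$ and intertwines the two operators. Conversely, suppose that $SD_pS^{-1}=D_{p'}$. By Proposition \ref{facts}.4,
\[
S(x^\mu\e^{\I kx}e_+)=\varphi(k)\,x^{\mu'}\e^{\I kx}e_+,\qquad k\in\C_+,
\]
where $\varphi$ is holomorphic. Comparing norms we find $|\varphi(k)|\asymp(\IM k)^{\nu-\nu'}$. If $\nu\ne\nu'$, then $\varphi$ or $1/\varphi$ tends to zero uniformly at the real axis. By the reflection principle it vanishes identically, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{questions}.1]
Suppose that $\I D_p$ is a generator. Then there are $C,c$ such that $\|(D_p-z)^{-1}\|\le C/(|\IM z|-c)$ for $\IM z<-c$. In particular $p\notin\cE^-$. By homogeneity the bound holds with $c=0$. For generic $p$, \eqref{resolvent} now forces $\nu\le0$.

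Conversely, let $p$ be generic and $\nu\le0$. Take $p'$ with the same $\lambda$, a large real $\omega'$ and $(\lambda,\mu')\in\Omega$. On the core $C_{\rm c}^\infty$ we have
\[
\IM(h|D_{p'}h)=-\nu\int_0^\infty\frac{|h(x)|^2}x\D x\ge0 .
\]
Since $\sigma(D_{p'})=\R$, the Lumer--Phillips theorem shows that $\I D_{p'}$ generates a contraction semigroup. By Theorem \ref{similar}, $D_p$ is similar to $D_{p'}$.

For $p\in\cE^+$ both implications follow from Propositions \ref{raise} and \ref{facts}.4.
\end{proof}

\section{Dirac-Coulomb Hamiltonian in $d$ dimensions}\label{sec:dim}

\begin{proof}[Proof of Theorem \ref{dim}]
All $p_j$ are generic. Indeed, $\omega_j\ne0$ excludes $\cE_0^\pm$. If one of $\alpha,\beta$ were equal to $-n$ with $n\ge1$, the other would be $-\omega_j^2/n<0$, and we would have $2\mu=\alpha+\beta<-1$.

Let $\lambda$ stay in a compact set. Then $\mu_j-|\omega_j|\to0$ uniformly as $j\to\infty$. So $(\lambda,\mu_j)\in\Omega_R$ for some $R$ and all $j$ outside a fixed finite set. Hence \eqref{uniform} holds with a constant independent of $j$. By Proposition \ref{mult},
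\[
\sup_j\|f(D_{p_j})\|\le C\|f\|_{\cA_\nu}.
\]
Taking $f=r_z$ we get $\sigma(\mathbf D)=\R$. For smooth vectors $g=(g_j)$, $h=(h_j)$ of the dilation group, the series $\sum_j\rho_{g_j,h_j}$ converges in $L^1$ by \eqref{uniform}. It is a spectral density of $\mathbf D$. Thus $f(\mathbf D)=\bigoplus_jf(D_{p_j})$. The lower bound on $\|f(\mathbf D)\|$ comes from any single summand. This proves 1.

If $\I\mathbf D$ is a generator, so is each $\I D_{p_j}$, and $\nu\le0$. Conversely, let $\nu\le0$. By the proof of Theorem \ref{questions}.1, all $\I D_{p_j}$ generate bounded semigroups, and all but finitely many of these are contractive. Their direct sum is a bounded $C^0$-semigroup. Being a generator is unaffected by bounded perturbations. This proves 2.

For $\mathbf D_\lambda$, each $p_j$ is a holomorphic function of $\lambda$ in the cut plane. So each $f(D_{p_j})$ is holomorphic for $\nu_0<\IM\lambda<\nu_1$, by Theorem \ref{main}.3. By \eqref{uniform} and the last statement of Proposition \ref{mult}, these operators are bounded uniformly in $j$ and locally uniformly in $\lambda$. Therefore their direct sum is holomorphic. The function $r_z$ belongs to every $\cA_\nu$, which gives the last claim.
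\end{proof}

\appendix

\section{Multipliers of the model space}\label{app:mult}

Here we prove Proposition \ref{mult} and the two lemmas used in Section \ref{sec:calc}. Let $P=-\I\partial_t$. For $F\in L^\infty(\R)$ and $N>0$, let $d_N(F)$ be the $L^\infty$ distance from $F$ to $\e^{\I Nt}H^\infty_-$. The latter space consists of bounded functions whose Fourier transform is supported in $]-\infty,N]$. Nehari's theorem, see \cite[Chapter 1]{Pe}, states that
\begin{equation}\label{nehari}
d_N(F)=\sup\Big\{\Big|\int FGH\D t\Big|\ \Big|\ \hat G,\hat H\in C^\infty_{\rm c}\big(]-\infty,-\tfrac N2[\big),\ \|G\|_2=\|H\|_2=1\Big\}.
\end{equation}
For $\nu>0$ put $[F]_\nu=\sup_{N>0}N^{2\nu}d_N(F)$.

\begin{lemma}\label{approx}
For $\nu>0$ we have $\|F\|_{\cB_\nu}\asymp\|F\|_\infty+[F]_\nu$.
\end{lemma}

\begin{proof}
Take $\varphi\in C_{\rm c}^\infty(]-2,2[)$ equal to $1$ on $[-1,1]$. If $F=F_0+F_1$ with $F_0\in H^\infty_-$ and $F_1\in\Lambda^{2\nu}$, then
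\[
d_N(F)\le\|F_1-\varphi(2P/N)F_1\|_\infty\le CN^{-2\nu}\|F_1\|_{\Lambda^{2\nu}} .
\]
Conversely, for $j\ge1$ let $\varphi_j(\eta)$ equal $\varphi(2^{-j}\eta)-\varphi(2^{1-j}\eta)$ for $\eta>0$, and zero for $\eta\le0$. The operators $\varphi_j(P)$ are uniformly bounded on $L^\infty$ and annihilate $\e^{\I Nt}H_-^\infty$ for $N=2^{j-2}$. So $\|\varphi_j(P)F\|_\infty\le C2^{-2\nu j}[F]_\nu$. Hence $F_1=\varphi(P)F+\sum_j\varphi_j(P)F$ has $\Lambda^{2\nu}$ norm at most $C(\|F\|_\infty+[F]_\nu)$, and $F-F_1\in H_-^\infty$.
\end{proof}

\begin{lemma}\label{examples}
Let $\nu>0$. If $F$ is holomorphic and bounded by $1$ for $-\pi<\IM t<0$, and continuous up to $\R$, then $\|F\|_{\cB_\nu}\le C_\nu$. For $0<\phi<\pi$ we have $\|(t+\I\phi)^{-1}\|_{\cB_\nu}\asymp\phi^{-1-2\nu}$.
\end{lemma}

\begin{proof}
In the first case, moving the contour in \eqref{nehari} to $\IM t=-1$ gives $d_N(F)\le\e^{-N}$. In the second, the integral in \eqref{nehari} equals $-2\pi\I\,G(-\I\phi)H(-\I\phi)$. The supremum of $|G(-\I\phi)|^2$ is $\e^{-\phi N}/(4\pi\phi)$, so $d_N=\e^{-\phi N}/(2\phi)$. Now apply Lemma \ref{approx}.
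\end{proof}

\begin{lemma}\label{modul}
Let $F$ be a distribution such that $|\int FGH\D t|\le C\|G\|_\cG\|H\|_\cG$ for $G,H\in C_{\rm c}^\infty(\R)$. Then $F\in L^\infty$ and $\|F\|_\infty\le C$.
\end{lemma}

\begin{proof}
The ratio $w(\eta\pm N)/w(\pm N)$ tends to $1$ as $N\to\infty$ and is bounded by $(1+|\eta|)^{2|\nu|}$. As $w(N)w(-N)=1$, we get
\[
\|\e^{-\I Nt}G\|_\cG\|\e^{\I Nt}H\|_\cG\to\|G\|_2\|H\|_2 .
\]
The product $GH$ is unchanged by these modulations. So $|\int FGH\D t|\le C\|G\|_2\|H\|_2$, that is, multiplication by $F$ has norm at most $C$ on $L^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mult}]
The last statement follows from the three lines theorem, applied to
\[
\zeta\mapsto\int F\,\big(w_{1,m}(P)^{-\zeta}G\big)\big(w_{1,m}(P)^{-\zeta}H\big)\D t,\qquad\hat G,\hat H\in C^\infty_{\rm c}.
\]
The other statements are trivial for $\nu=0$. The reflection $t\mapsto-t$ changes the sign of $\nu$, so let $\nu>0$. Rescaling $t$ gives $\|F\|_{\nu,m}=\|F(\cdot/m)\|_{\nu,1}$ and $[F(\cdot/m)]_\nu=m^{-2\nu}[F]_\nu$. By Lemma \ref{approx} it remains to prove that
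\[
\|F\|_{\nu,1}\asymp\|F\|_\infty+[F]_\nu .
\]

Lemma \ref{modul} gives $\|F\|_\infty\le\|F\|_{\nu,1}$. The functions in \eqref{nehari} have $\cG_{\nu,1}$ norm at most $w(-N/2)\le N^{-\nu}$. Hence $[F]_\nu\le\|F\|_{\nu,1}$.

For the converse, let $E_j$, $j\in\mathbb Z$, be the spectral projection of $P$ onto $[\sinh j,\sinh(j+1)[$. On this interval $w\asymp\e^{\nu j}$. So it suffices to bound the norm on $\ell^2(\mathbb Z)$ of the matrix
\[
K_{ij}=\e^{\nu(i-j)}\|E_iFE_j\|_{L^2\to L^2}.
\]
For $i\le j+1$ we use $K_{ij}\le\e^{\nu(i-j)}\|F\|_\infty$. For $i\ge j+2$, the distance between the two intervals is
\[
N=\int_{j+1}^i\cosh\xi\D\xi\ge c\,\e^{\max(|i|,|j|)} .
\]
Subtracting from $F$ an element of $\e^{\I Nt}H_-^\infty$ does not change $E_iFE_j$. Thus $\|E_iFE_j\|\le d_N(F)$. Since $i-j\le|i|+|j|$, we obtain
\[
K_{ij}\le C[F]_\nu\,\e^{\nu(i-j)-2\nu\max(|i|,|j|)}\le C[F]_\nu\,\e^{-\nu||i|-|j||}.
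\]
All row and column sums of $K$ are therefore at most $C_\nu(\|F\|_\infty+[F]_\nu)$. Schur's test completes the proof.
\end{proof}

\section{Mellin symbols}\label{app:mellin}

Let $b$ be a continuous function on $\R_+$ such that $y^{-1/2}\e^{-\delta y}b(y)$ is integrable for $0<\delta\le1$. Suppose that the functions
\[
n^\delta(s)=\int_0^\infty y^{-\frac12+\I s}\e^{-\delta y}b(y)\D y
\]
are bounded by a polynomial independent of $\delta$, and converge pointwise to $n(s)$ as $\delta\to0$. Then we call $n$ the \emph{symbol} of $b$, compare \cite[Appendix C]{DR}. For $h\in C^\infty_{\rm c}(\R_+)$ and $k>0$ we have
\begin{equation}\label{symbol}
\int_0^\infty b(kx)h(x)\D x=\frac1{\sqrt{2\pi}}\int_\R k^{-\frac12-\I s}n(s)\tilde h(s)\D s .
\end{equation}
Indeed, with $\e^{-\delta y}b(y)$ and $n^\delta$ in place of $b$ and $n$ this follows from Mellin inversion and Fubini's theorem. Then we let $\delta\to0$, using that $\tilde h$ is a Schwartz function. In particular, the $L^2(\R_+)$ norm of \eqref{symbol} is $\|n\tilde h\|_2$.

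Our basic example is $b(y)=y^\mu\e^{\I\tau y}$, with $\RE\mu>-\frac12$, $|\tau|=1$ and $\IM\tau\ge0$. Here
\begin{equation}\label{gamma}
n^\delta(s)=\Gamma(\mu+\tfrac12+\I s)\,(\delta-\I\tau)^{-\mu-\frac12-\I s},\qquad|n^\delta(s)|\le C_\mu\langle s\rangle^{\RE\mu}.
\end{equation}
The bound is uniform in $\tau$ and $\delta$. It follows from Stirling's formula, because $1\le|\delta-\I\tau|\le2$ and $|\arg(\delta-\I\tau)|\le\frac\pi2$.

\end{document}
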